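\documentclass[a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,cite}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}_0}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\refname}{Reference list}

\begin{document}
\begin{center}
{\Large\textbf{Factorization of the two-loop master-diagram\\[2pt] beyond two dimensions}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the massless two-loop master-diagram with five arbitrary indices. In every even dimension $d$ it is written as an explicit bilinear combination of functions ${}_3F_2(1)$. For $d=3$ it is expressed through geometrically convergent one-fold series of such functions, and the higher odd dimensions are reduced to this case. We also prove the converse: the diagram is a polynomial in functions ${}_3F_2(1)$ only if $d$ is even or $d=1$. For non-integer $d$ it cannot even be obtained by successively solving inhomogeneous second-order recurrences.
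\end{abstract}

\section{Introduction}

The two-loop master-diagram, or kite, is the simplest massless propagator integral that the chain rule does not reduce to Gamma functions (see the reviews \cite{Gr,KT}). It enters multiloop calculations and the $1/N$ expansion. Its three-dimensional version with complex indices is needed for the two-loop matter power spectrum in cosmology \cite{SB,CHS}. A.V. Kotikov \cite{K} and D.J. Broadhurst, J.A. Gracey, and D. Kreimer \cite{BGK} expressed the diagram through ${}_3F_2(1)$ when two adjacent lines carry special indices. For five free indices, I. Bierenbaum and S. Weinzierl \cite{BW} found a two-fold Mellin--Barnes integral and double series. The known double series often converge slowly or diverge, and for this reason the recent work of P. Cappellazzi, J.M. Henn, and M. Simonovi\'c \cite{CHS} evaluates the two-fold integral numerically.

S.E. Derkachev, A.V. Ivanov, and L.A. Shumilov \cite{DIS} used separation of variables to write the diagram in any dimension as a sum of three double series. For $d=2$ they showed that each series is a product of two functions ${}_3F_2(1)$. Such a factorization is now known to be a general property of two-dimensional massless integrals \cite{DP}. For some conformal four-point integrals it has been carried to higher even dimensions by dimension shifts \cite{LS,DIsS}. One may therefore expect it for the master-diagram in even dimensions, but we know of no explicit formula for $d>2$, and of no result that decides whether other dimensions admit one.

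In this work we answer the question for all $d$ with $\mathrm{Re}\,d>0$.
\begin{enumerate}
\item For even $d$ each of the three double series is an explicit quadratic form in ${}_3F_2(1)$. For $d=4$ it is a $2\times2$ determinant (Theorem \ref{even}).
\item For $d=3$ each double series is a one-fold series whose terms contain a single ${}_3F_2(1)$. It converges like $\sum 2^{-m}$, up to powers of $m$, for all complex indices outside the poles of its terms. All odd $d\geqslant5$ reduce to $d=3$ (Theorems \ref{three} and \ref{odd}).
\item A finite polynomial expression through ${}_3F_2(1)$ exists if and only if $d$ is even or $d=1$. If one may also solve inhomogeneous recurrences of order at most two, an expression exists if and only if $d$ is an integer (Theorem \ref{main}).
\end{enumerate}

Section 2 recalls the formula of \cite{DIS}, which is our starting point. Sections 3 and 4 treat even and odd dimensions. Section 5 proves the third statement by difference Galois theory, and the Appendix contains the calculations on which that proof rests.

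\section{Formulation of the problem}

We use the notation $\alpha_{ik}=\alpha_i+\alpha_k$ etc., $\NN=\{0,1,2,\ldots\}$, and
\begin{equation*}
\lambda=d/2-1,\qquad a_0(\alpha)=\frac{\Gamma(d/2-\alpha)}{\Gamma(\alpha)},\qquad \mathrm{Re}\,d>0 .
\end{equation*}
The quantity to be computed is the coefficient $C$ in
\begin{equation*}
\int\frac{d^d\mathbf{x}\,d^d\mathbf{y}}
{\mathbf{x}^{2\alpha_1}\mathbf{y}^{2\alpha_2}(\mathbf{z}-\mathbf{y})^{2\alpha_3}(\mathbf{z}-\mathbf{x})^{2\alpha_4}(\mathbf{x}-\mathbf{y})^{2\alpha_5}}
=\frac{C}{\mathbf{z}^{2(\alpha_{12345}-d)}},
\end{equation*}
continued analytically in the indices and in $d$. Let us introduce the parameters
\begin{gather*}
(p_1,p_2,p_3)=(0,\;d/2-\alpha_{45},\;d-\alpha_{1245}),\qquad
(q_1,q_2,q_3)=(d/2-\alpha_4,\;d-\alpha_{145},\;\alpha_3),\\
y_j=1-q_j,\qquad s=\sum_{i=1}^3(q_i-p_i)=\alpha_{235},
\end{gather*}
and the weights
\begin{equation*}
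w(x)=\prod_{i=1}^3\frac{\Gamma(x+p_i)}{\Gamma(x+q_i)},\qquad
h_n=\frac{n+\lambda}{\lambda}\,\frac{(2\lambda)_n}{n!},\qquad
\sum_{n\geqslant0}h_nz^n=\frac{1+z}{(1-z)^{d-1}} .
\end{equation*}
In this notation the final result of \cite[Section 4]{DIS} reads
\begin{equation*}
C=\pi K\sum_{j=1}^3\sum_{n,k\geqslant0}h_n\frac{(-1)^k}{k!}\,
\frac{\prod_{i\neq j}\Gamma(q_j-q_i-k)}{\prod_{i}\Gamma(q_j-p_i-k)}\,w(y_j+k+n+\lambda),
\quad
K=\pi^{d-1}\Gamma(d/2)\frac{a_0(\alpha_1)a_0(\alpha_4)}{a_0(\alpha_{12345}-d)} .
\end{equation*}
The coefficients $M_n$ of that paper satisfy $M_n\Gamma(\lambda)/\Gamma(2\lambda)=\Gamma(d/2)h_n$. We apply the reflection formula to the five Gamma functions containing $-k$ and obtain
\begin{equation}\label{start}
C=K\,(\sigma_1J_1+\sigma_2J_2+\sigma_3J_3),\qquad
\sigma_j=\frac{\prod_i\sin\pi(q_j-p_i)}{\prod_{i\neq j}\sin\pi(q_j-q_i)},
\end{equation}
\begin{equation}\label{J}
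J_j=\sum_{n,k\geqslant0}h_n\,w(y_j+k+n+\lambda)\,w(y_j+k).
\end{equation}

\noindent\textbf{Remark:} Since $w(x)\sim x^{-s}$, all sums below converge absolutely when $\mathrm{Re}\,s$ is large enough. We calculate in this region, and the results are identities between meromorphic functions.\\

The sum $J_j$ depends only on the differences $u_i=1+p_i-q_j$ and $\{v_1,v_2\}=\{1+q_i-q_j:i\neq j\}$, and it is symmetric in $v_1,v_2$. Thus $J_j=J^{(d)}(u;v)$ is one function taken at three points:
\begin{align*}
j=1:&\quad u=(1-\tfrac d2+\alpha_4,\;1-\alpha_5,\;1+\tfrac d2-\alpha_{125}),&& v=(1+\tfrac d2-\alpha_{15},\;1-\tfrac d2+\alpha_{34});\\
j=2:&\quad u=(1-d+\alpha_{145},\;1-\tfrac d2+\alpha_1,\;1-\alpha_2),&& v=(1-\tfrac d2+\alpha_{15},\;1-d+\alpha_{1345});\\
j=3:&\quad u=(1-\alpha_3,\;1+\tfrac d2-\alpha_{345},\;1+d-\alpha_{12345}),&& v=(1+\tfrac d2-\alpha_{34},\;1+d-\alpha_{1345}).
\end{align*}
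In each case $s=1+v_1+v_2-u_1-u_2-u_3$. The problem is to express $J^{(d)}$ through the one-fold sum
\begin{equation*}
\Phi(u;v)=\sum_{k\geqslant0}w(y_j+k)=
\frac{\Gamma(u_1)\Gamma(u_2)\Gamma(u_3)}{\Gamma(v_1)\Gamma(v_2)}\;{}_3F_2(u_1,u_2,u_3;v_1,v_2;1).
\end{equation*}
This function is meromorphic, with poles only at $u_i\in-\NN$ and $s-1\in-\NN$. A number added to $u$ or $v$ is understood to be added to every component.

We will repeatedly use summation by parts. Put
\begin{equation*}
A(x)=\prod_{i=1}^3(x+p_i),\qquad B(x)=\prod_{i=1}^3(x-y_i),\qquad (Dr)(x)=A(x)r(x+1)-B(x)r(x).
\end{equation*}
Then $B(x+1)w(x+1)=A(x)w(x)$, so that
\begin{equation}\label{tel}
(Dr)(x)\,w(x)=(rBw)(x+1)-(rBw)(x).
\end{equation}

\begin{lemma}\label{red}
Every polynomial $g(x)$ has the form $c_0+c_1x+Dr$, where $c_0$, $c_1$ and the coefficients of the polynomial $r$ are rational in the parameters, with denominators depending only on $s$. Hence $\sum_{k\geqslant0}g(y_j+k)w(y_j+k)$ is a linear combination of $\Phi(u;v)$ and $\Phi(u+1;v+1)$ with such coefficients.
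\end{lemma}
\noindent\textbf{Proof:} We have $Dx^m=(m+3-s)x^{m+2}+\ldots$, so the first claim follows by induction on the degree. By (\ref{tel}) and $B(y_j)=0$, the term $Dr$ does not contribute to the sum. Finally, $\sum_k k\,w(y_j+k)=\Phi(u+1;v+1)$. $\blacksquare$

\section{Even-dimensional case}

\begin{thm}\label{even}
For $d=2\lambda+2$ with $\lambda\in\NN$, the diagram is given by (\ref{start}) with
\begin{equation}\label{evenf}
J^{(d)}(u;v)=\sum_{\substack{r,m\geqslant0\\ r+m\leqslant2\lambda}}
\frac{(-1)^m}{r!\,m!}\binom{\lambda-m}{2\lambda-r-m}\,\Phi(u+r;v+r)\,\Phi(u+m;v+m).
\end{equation}
In four dimensions this can be written as
\begin{equation}\label{four}
J^{(4)}(u;v)=\begin{vmatrix}
\Phi(u_1,u_2,u_3;v)&\Phi(u_1+1,u_2,u_3;v)\\
\Phi(u_1,u_2+1,u_3;v)&\Phi(u_1+1,u_2+1,u_3;v)
\end{vmatrix}.
\end{equation}
\end{thm}
\noindent\textbf{Proof:} Binomial coefficients are regarded as polynomials in the upper argument. Write $w_k=w(y_j+k)$ and $l=k+n+\lambda$. For $\lambda\geqslant1$ the generating function of $h_n$ gives
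\begin{equation*}
h_n=\binom{n+2\lambda}{2\lambda}+\binom{n+2\lambda-1}{2\lambda}
=\binom{l-k+\lambda}{2\lambda}+\binom{k-l+\lambda}{2\lambda}.
\end{equation*}
Both terms on the right vanish when $|l-k|<\lambda$. Exchanging $k$ and $l$ in the second term, we can therefore remove the ordering of the summation variables:
\begin{equation}\label{free}
J^{(d)}=\sum_{k,l\geqslant0}\binom{l-k+\lambda}{2\lambda}w_kw_l .
\end{equation}
This also holds for $\lambda=0$, where $h_0=1$ and $h_n=2$ for $n\geqslant1$. The coefficient of $z^{2\lambda}$ in the identity
$(1+z)^{l-k+\lambda}=(1+z)^{\lambda}(1+z)^l\bigl(1-\frac{z}{1+z}\bigr)^k$ is
\begin{equation*}
\binom{l-k+\lambda}{2\lambda}=\sum_{r+m\leqslant2\lambda}(-1)^m\binom{\lambda-m}{2\lambda-r-m}\binom lr\binom km .
\end{equation*}
Since $\sum_l\binom lr w_l=\Phi(u+r;v+r)/r!$, we arrive at (\ref{evenf}).

The determinant (\ref{four}) equals $\sum_{k,l}(l+u_1)(l-k)w_kw_l$. After symmetrization in $k$ and $l$, both this sum and (\ref{free}) with $\lambda=1$ become $\frac12\sum_{k,l}(l-k)^2w_kw_l$. $\blacksquare$\\

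For $d=2$ formula (\ref{evenf}) is $J^{(2)}=\Phi^2$, which is the factorization of \cite{DIS} for scalar lines.\\

\noindent\textbf{Remark:} The factorization extends to tensor lines in every even dimension. A tensor integral is a combination of products of $\mathbf{z}^\mu$ and $\delta^{\mu\nu}$, and it is determined by its contractions with these products. Every scalar product of $\mathbf{x},\mathbf{y},\mathbf{z}$ is a linear combination of $\mathbf{z}^2$ and the five squares in the denominator. Each contraction is thus a finite sum of scalar diagrams with shifted indices.

\section{Odd-dimensional case}

For odd $d\geqslant3$ we have $h_n=H(n+\lambda)$, where
\begin{equation*}
H(x)=\frac{2x}{(d-2)!}\prod_{r\in\frac12+\ZZ,\ |r|<\lambda}(x-r).
\end{equation*}
This polynomial is odd, so the ordering of the summation variables can no longer be removed. Because of the zeros of $H$, formula (\ref{J}) takes the form
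\begin{equation*}
J_j=[H(x-y)]_j,\qquad
[f]_j=\sum_{y\in y_j+\NN}\ \sum_{x\in y+\frac12+\NN}f(x,y)\,w(x)w(y).
\end{equation*}
We write $f\wedge g=f(x)g(y)-g(x)f(y)$. Let $W_j$ be the span of
\begin{equation*}
4^s\,\Phi(2u;2v-1)\qquad\mbox{and}\qquad 4^s\,\Phi(2u+1;2v)
\end{equation*}
over the rational functions of the parameters.

\begin{lemma}\label{wedge}
For any polynomials $r$ and $g$,
\begin{equation}\label{wedgef}
[Dr\wedge g]_j=-2^{2s-3}\sum_{x\in y_j+\frac12\NN}g(x)\,r(x+\tfrac12)\prod_{i=1}^3\frac{\Gamma(2x+2p_i)}{\Gamma(2x+2q_i-1)}\;\in\;W_j .
\end{equation}
\end{lemma}
\noindent\textbf{Proof:} By (\ref{tel}), the sum of $(Dr)(x)w(x)$ over $x>y$ equals $-(rBw)(y+\frac12)$. The sum of $(Dr)(y)w(y)$ over $y<x$ equals $(rBw)(x+\frac12)$, because $B(y_j)=0$. The two terms of $Dr\wedge g$ therefore leave the same summand $-g(x)w(x)\,(rBw)(x+\frac12)$ on the two halves of the lattice $y_j+\frac12\NN$. The duplication formula gives (\ref{wedgef}). For $x=y_j+k/2$ the product of Gamma functions is the $k$-th term of $\Phi(2u;2v-1)$, so the sum lies in $W_j$ by Lemma \ref{red}. $\blacksquare$

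\begin{thm}\label{three}
Extend $v_1,v_2$ to a sequence by the rule $v_{m+2}=v_m+1$. For $d=3$ the diagram is given by (\ref{start}) with
\begin{equation}\label{threef}
J^{(3)}(u;v)=2^{2s-1}\sum_{m=0}^\infty\frac{4^m}{(s-2)_{m+1}}
\left(\prod_{r=1}^m\prod_{i=1}^3(v_r-u_i)\right)\Phi(2u;\,2v_{m+1},\,2v_{m+2}-1).
\end{equation}
The $m$-th term is $O(m^c\,2^{-m})$ for some $c$, locally uniformly on the set of all complex $u,v$ with $2u_i\notin-\NN$ and $2s-4\notin-\NN$. Thus the series gives the analytic continuation of $J^{(3)}$ to this whole set.
\end{thm}
\noindent\textbf{Proof:} Here $H(x-y)=2(x-y)$. Let a prime denote the replacement $q_3\to q_3+1$, so that $w(x)=(x+q_3)w'(x)$. The polynomial $D'1=A-B'$ is quadratic. Its leading coefficient is $2-s$, and its value at $x=-q_3$ is $-\prod_i(q_3-p_i)$. Hence
\begin{equation*}
(D'1)\wedge(x+q_3)=(x-y)\Bigl((2-s)(x+q_3)(y+q_3)+\prod_i(q_3-p_i)\Bigr).
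\end{equation*}
We apply Lemma \ref{wedge} with the primed parameters and get
\begin{equation}\label{rec}
(s-2)J_j-\prod_i(q_3-p_i)\,J_j'=2^{2s-1}\!\!\sum_{x\in y_j'+\frac12\NN}
\frac{\prod_i\Gamma(2x+2p_i)}{\Gamma(2x+2q_1-1)\Gamma(2x+2q_2-1)\Gamma(2x+2q_3)}\;\in\;W_j' .
\end{equation}
For $j=3$ the primed lattice has the additional row $y=-q_3$, but the factor $y+q_3$ removes it from the first term. For $j=1$, with $v_1=1+q_3-q_1$, relation (\ref{rec}) reads
\begin{equation*}
(s-2)\,J^{(3)}(u;v_1,v_2)=2^{2s-1}\Phi(2u;2v_1,2v_2-1)+\prod_i(v_1-u_i)\;J^{(3)}(u;v_2,v_3).
\end{equation*}
Each application of this relation raises $s$ by one. After $m$ steps we obtain the first $m$ terms of (\ref{threef}) and the remainder
\begin{equation*}
\frac{1}{(s-2)_m}\left(\prod_{r=1}^m\prod_{i=1}^3(v_r-u_i)\right)J^{(3)}(u;v_{m+1},v_{m+2}).
\end{equation*}

Divide the series for $J^{(3)}(u;v_{m+1},v_{m+2})$ and for $\Phi(2u;2v_{m+1},2v_{m+2}-1)$ by their first terms. The parameters $v$ then occur only in Pochhammer symbols in the denominators. For large $m$ both series converge absolutely, and every term except the first decreases in modulus under $m\to m+2$ and tends to zero. By dominated convergence both quotients tend to one, locally uniformly in the parameters. In the estimates we may thus replace both series by their first terms.

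Since $v_m=m/2+O(1)$, the step $m\to m+1$ then multiplies the term of (\ref{threef}) and the remainder, respectively, by
\begin{equation*}
\frac{4\,(m/2)^3}{m\cdot m^2}\bigl(1+O(1/m)\bigr)\qquad\mbox{and}\qquad\frac{(m/2)^3}{m\cdot(m/2)^2}\bigl(1+O(1/m)\bigr).
\end{equation*}
Both factors are $\frac12+O(1/m)$, so the term and the remainder are $O(m^c2^{-m})$. $\blacksquare$\\

As an example, take $u=(1,1,1)$ and $v=(1,4)$. Only the term $m=0$ survives in (\ref{threef}), and the Gauss theorem gives $1/9$. Summing (\ref{J}) over $n$ directly leads to $\sum_{k\geqslant2}(k^2-1)^{-1}(k^2-\frac14)^{-1}=1/9$ as well.

\begin{thm}\label{odd}
For odd $d\geqslant3$ there are rational functions $c,c_0,c_1$ of $u,v$, with denominators depending only on $s$, such that
\begin{equation*}
J^{(d)}(u;v)=c\,J^{(3)}(u;v)+4^s\bigl(c_0\,\Phi(2u;2v-1)+c_1\,\Phi(2u+1;2v)\bigr).
\end{equation*}
For $d=1$ we have $J^{(1)}(u;v)=4^s\,\Phi(2u-1;2v-1)$.
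\end{thm}
\noindent\textbf{Proof:} The antisymmetric polynomial $H(x-y)$ is a finite sum of terms $f\wedge g$. Applying Lemma \ref{red} to $f$ and $g$, we write it as a multiple of $x\wedge1=x-y$ plus terms of the form $Dr\wedge g$. The latter are evaluated by Lemma \ref{wedge}.

For $d=1$ only $h_0=h_1=1$ are nonzero. Then $J_j$ is the sum of $w(x)w(x-\frac12)$ over $x\in y_j+\frac12\NN$, and the duplication formula gives the result. $\blacksquare$

\section{Arbitrary dimension}

We now show that the dimensions found above are the only ones in which such formulae exist. Let us fix all indices except $\alpha_3$ and consider $C$ as a function of $t=\alpha_3$. All functions in this section are meromorphic in some right half-plane.

We say that $f$ has \emph{order at most two} if $f(t)$, $f(t+N)$, $f(t+2N)$ are linearly dependent over $\CC(t)$ for some integer $N\geqslant1$. Examples are rational functions, exponentials, functions with an integer period, and $\Gamma(at+b)^{\pm1}$ with $a\in\QQ$. By the three-term contiguous relations (see \cite{EI}), every ${}_3F_2(1)$ whose parameters are linear in $t$ with rational slopes is also an example. We define two rings:
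\begin{itemize}
\item $\mathcal{R}$ is generated by all functions of order at most two;
\item $\mathcal{R}_\Sigma$ is the smallest ring which contains $\mathcal{R}$ and which contains $f$ whenever it contains $c_0f(t)+c_1f(t+N)+c_2f(t+2N)$ for some $N\geqslant1$ and some $c_i\in\CC(t)$, not all zero.
\end{itemize}
Any polynomial in such functions ${}_3F_2(1)$, with coefficients built from the other examples, lies in $\mathcal{R}$. The ring $\mathcal{R}_\Sigma$ is in addition closed under convergent summations $g\mapsto\sum_{m\geqslant0}g(t+m)$.

\begin{thm}\label{main}
Let $\mathrm{Re}\,d>0$, and let $\alpha_1,\alpha_2,\alpha_4,\alpha_5$ be algebraically independent over $\QQ(d)$, which holds for almost all their values. Then
\begin{enumerate}
\item $C\in\mathcal{R}$ if and only if $d$ is even or $d=1$;
\item $C\in\mathcal{R}_\Sigma$ if and only if $d$ is an integer.
\end{enumerate}
\end{thm}
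\noindent\textbf{Proof:} The functions $K^{\pm1}$ and $\sigma_j$ belong to $\mathcal{R}$. Theorems \ref{even} and \ref{odd} therefore give $C\in\mathcal{R}$ for even $d$ and for $d=1$. Relation (\ref{rec}) and Theorem \ref{odd} give $C\in\mathcal{R}_\Sigma$ for odd $d\geqslant3$.

For the converse statements we assume from now on that $d\neq1$ and $\lambda\notin\ZZ$. A common shift of all $p_i,q_i$ does not change $J_j$ and $\sigma_j$. We use it to set $q_1=1$, that is $y_1=0$, and take $t=q_3$, which differs from $\alpha_3$ by a constant. The numbers $p_1,p_2,p_3,q_2$ do not depend on $t$. They are related to $\alpha_1,\alpha_2,\alpha_4,\alpha_5$ by an invertible affine map over $\QQ(d)$, so they are algebraically independent over $\QQ(d)$.

Besides the three lattices in (\ref{J}) we need a mixed one:
\begin{equation*}
\Lambda_j=\{(y_j+\lambda+l,\;y_j+k):\ l\geqslant k\geqslant0\},\quad j=1,2,3,\qquad
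\Lambda_0=\{(y_1+l,\;y_2+k):\ k,l\geqslant0\}.
\end{equation*}
For $j=0,1,2,3$ we put
\begin{equation*}
\langle f\rangle_j=\sum_{(x,y)\in\Lambda_j}f(x,y)\,h(x-y)\,w(x)w(y),\qquad
h(x)=\frac{x\,\Gamma(x+\lambda)}{\lambda\,\Gamma(2\lambda)\,\Gamma(x-\lambda+1)},
\end{equation*}
\begin{equation*}
Y_j(t)=\Gamma(t)^2\bigl(\langle1\rangle_j,\ \langle x+y\rangle_j,\ \langle xy\rangle_j\bigr)^T,\qquad
Y=\sigma_1Y_1+\sigma_2Y_2+\sigma_3Y_3 .
\end{equation*}
Since $h(n+\lambda)=h_n$, the first component of $Y$ is $\Gamma(t)^2C/K$. We denote the first component of $Y_j$ by $G_j$. The next lemma is proved in the Appendix.

\begin{lemma}\label{tech}
Under the above assumptions the following statements hold.
\begin{enumerate}
\item[(i)] There is a matrix $R(t)$ over $\CC(t)$ such that $Y_j(t-1)=R(t)Y_j(t)$ for $j=0,1,2,3$.
\item[(ii)] For $j=0,1,2$ the components of $Y_j$ have asymptotic expansions in $t^{-\rho_j}\CC[[1/t]]$ as $t\to+\infty$, where
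\begin{equation*}
\rho_0=y_2,\qquad\rho_1=\lambda,\qquad\rho_2=2y_2+\lambda .
\end{equation*}
If $j=1,2$, or if $j=0$ and $d\notin\ZZ$, then for every $N\geqslant1$ the expansions of $G_j(t)$, $G_j(t-N)$, $G_j(t-2N)$ are linearly independent over $\CC(t)$.
\item[(iii)] The components of $Y$ are linearly independent over $\CC(t)$.
\end{enumerate}
\end{lemma}

\noindent\emph{Step 1: the module of the diagram.} Fix an even $N$ and let $\tau$ be the shift $t\to t-N$. By a module we mean a finite-dimensional space over $\CC(t)$ with a bijective semilinear action of $\tau$. Let $M$ be the space of rows $m\in\CC(t)^3$ with
\begin{equation*}
\tau m=m(t-N)R(t-N+1)\cdots R(t).
\end{equation*}
For $j=0,1,2$ let $\varphi_j(m)$ be the expansion of $mY_j$. By (i) the maps $\varphi_j$ commute with $\tau$. By (ii) the maps $\varphi_1,\varphi_2$ are injective, and so is $\varphi_0$ if $d\notin\ZZ$. It also follows that $\tau$ is bijective and that the row $(1,0,0)$ generates $M$.

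Since $\sigma_j(t+1)=-\sigma_j(t)$, the map $m\mapsto mY$ commutes with $\tau$, and it is injective by (iii). Hence $M$ is isomorphic to the module spanned by the shifts of $\Gamma(t)^2C/K$.\\

\noindent\emph{Step 2: submodules.} Put $\delta=\frac tN(\tau-1)$, so that $\delta t^{-\gamma}=\gamma t^{-\gamma}+O(t^{-\gamma-1})$. Let $m\neq0$, and suppose that $r$ of the series $\varphi_j(m)$ are nonzero. Their leading exponents are distinct, because the $\rho_j$ are distinct modulo $\ZZ$. The $r\times r$ matrix $\varphi_j(\delta^im)$, $0\leqslant i<r$, therefore has a nonzero Vandermonde determinant at leading order. Thus $m$ generates a submodule of dimension at least $r$.

Consequently $M$ has no one-dimensional submodule. For $d\notin\ZZ$ it is simple, and the $3\times3$ matrix of the maps $\varphi_0,\varphi_1,\varphi_2$ in a basis of $M$ is nondegenerate.

For odd $d\geqslant3$ there is a two-dimensional submodule. Indeed, $W_1$ is stable under $t\to t-1$ by Lemma \ref{red}, since this shift multiplies the summands by a polynomial. The space $\CC(t)J^{(3)}+W_1$, taken at the point $j=1$, is stable by (\ref{rec}). It has dimension at most three and contains $J_1$ by Theorem \ref{odd}. After multiplication by $\Gamma(t)^2$ it must coincide with the three-dimensional module generated by $G_1$, which is isomorphic to $M$. Then $\Gamma(t)^2W_1$ is the required submodule.\\

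\noindent\emph{Step 3: quadratic forms.} Let $d\notin\ZZ$. We claim that no nondegenerate symmetric tensor $\omega\in M\otimes M$ satisfies $\tau\omega=r(t)\omega$ with $r\in\CC(t)$.

Otherwise all entries of the nondegenerate symmetric matrix $(\varphi_i\otimes\varphi_j)(\omega)$ would solve the equation $\tau f=rf$. A nonzero solution with leading power $t^{-\gamma}$ forces $r=1+N\gamma/t+\ldots$, so all nonzero entries have the same $\gamma$. But the six sums $\rho_i+\rho_j$ are
\begin{equation*}
2\lambda,\qquad y_2+\lambda,\qquad 2y_2,\qquad 2y_2+2\lambda,\qquad 3y_2+\lambda,\qquad 4y_2+2\lambda,
\end{equation*}
and they are distinct modulo $\ZZ$ because $2\lambda\notin\ZZ$. So at most one entry and its transpose are nonzero, and the matrix is degenerate. This proves the claim.\\

\noindent\emph{Step 4: the Galois group.} We use the following standard facts \cite[Chapter 1]{PS}. A module $E$ has a Galois group, which is a linear algebraic group acting faithfully on a complex space of dimension $\dim E$. The subquotients of tensor constructions on $E$ form a tensor category equivalent to the category of representations of this group. The Galois group of each such subquotient is a quotient of that of $E$. Finally, the group becomes connected when $N$ is replaced by a suitable multiple.

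Choose $N$ so that the group of $M$ is connected, and let $\mathfrak{g}\subset\mathfrak{gl}_3$ be its Lie algebra. We show that in a suitable basis
\begin{equation}\label{XZ}
X=E_{11}-E_{22}\in\mathfrak{g},\qquad Z=E_{12}+E_{23}\in\mathfrak{g},
\end{equation}
where $E_{ij}$ are the matrix units.

For $d\notin\ZZ$ the algebra $\mathfrak{g}$ is irreducible by Step 2, so $[\mathfrak{g},\mathfrak{g}]$ is $\mathfrak{so}_3$ or $\mathfrak{sl}_3$. In the first case the group preserves a nondegenerate symmetric tensor up to a factor, which contradicts Step 3. Hence $\mathfrak{g}\supset\mathfrak{sl}_3$.

For odd $d\geqslant3$ there is an invariant plane $P$ and no invariant line. Then $\mathfrak{g}$ is irreducible on $P$ and has a Levi subalgebra $\mathfrak{sl}_2$, under which $\CC^3=P\oplus L$ for some line $L$. The algebra $\mathfrak{g}$ is an $\mathfrak{sl}_2$-submodule of $\mathfrak{gl}(P)\oplus\mathfrak{gl}(L)\oplus\mathrm{Hom}(L,P)$, where the last summand is the only doublet. If $\mathfrak{g}$ did not contain this summand, it would lie in the sum of the other two, and $L$ would be invariant. Thus (\ref{XZ}) holds in both cases.\\

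\noindent\emph{Step 5: the contradiction.} Let us say that a module is \emph{of type two} if it is a subquotient of a direct sum of tensor products of modules of dimension at most two. This property survives when $N$ is replaced by a multiple. The Lie algebra of such a module is a quotient of a subalgebra of $\mathfrak{gl}_2\oplus\cdots\oplus\mathfrak{gl}_2$. In $\mathfrak{gl}_2$ the operator $\ad_X^3$ is proportional to $\ad_X$. The identity
\begin{equation*}
[\ad_X^3Z,\ \ad_XZ]=0
\end{equation*}
therefore holds in $\mathfrak{gl}_2$, and it passes to direct sums, subalgebras and quotients. For the elements (\ref{XZ}), however, the left side is $[8E_{12}-E_{23},\,2E_{12}-E_{23}]=-6E_{13}$. So $M$ is not of type two for any even $N$.

The shifts of any element of $\mathcal{R}$ span a module of type two for a suitable $N$. By Step 1 we conclude that $C\notin\mathcal{R}$.

Next consider the functions whose shifts, for a suitable $N$, span a module having a filtration with successive quotients of type two. They form a ring containing $\mathcal{R}$, because such filtrations pass to direct sums, tensor products and subquotients. Suppose that $g=c_0f(t)+c_1f(t+N)+c_2f(t+2N)$ is in this ring. Modulo the span of the shifts of $g$, the shifts of $f$ span a space of dimension at most two, so $f$ is in the ring too. Hence the ring contains $\mathcal{R}_\Sigma$. For $d\notin\ZZ$ the module $M$ is simple and not of type two, so $C\notin\mathcal{R}_\Sigma$. This completes the proof of Theorem \ref{main}. $\blacksquare$

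\section{Conclusion}

We have determined the exact range of the factorization found in \cite{DIS}. It holds in all even dimensions. In odd dimensions $d\geqslant3$ one additional summation is both necessary and sufficient. In non-integer dimensions the Galois group of the recurrence in one index contains $SL(3,\CC)$, so the known number of three master integrals \cite{BBKP} does not come from any second-order structure.

Theorem \ref{main} concerns generic indices and building blocks of order at most two. It says nothing about special indices such as those of \cite{K,BGK}. It also does not exclude a representation by one-fold hypergeometric series of higher order, and we leave this question open. Another natural task is to test the series (\ref{threef}) at the large imaginary indices needed in \cite{CHS}; we have not studied its numerical stability.

Several ideas used here come from other works. The sum (\ref{J}) is a discrete two-particle analogue of a Selberg correlation integral with coupling $\lambda$. For the differential equation satisfied by the continuous integrals, P.J. Forrester and E.M. Rains \cite{FR} found the same pattern: the monodromy is a symmetric power for integer coupling, is reducible with doubled parameters for half-integer coupling and two particles, and is large for generic coupling. Relation (\ref{loop}) below is a discrete version of K. Aomoto's method \cite{Ao}, of the kind used for discrete $\beta$-ensembles in \cite{BGG}. The use of Galois groups to decide solvability by second-order equations goes back to M.F. Singer \cite{Si}, and third-order difference equations were treated in \cite{BHT}.

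\section{Appendix}

Here we prove the three parts of Lemma \ref{tech}.

\subsection{Difference system}

Put $\mu(x,y)=h(x-y)w(x)w(y)/(x-y)$. At neighboring points of $\Lambda_j$ we have
\begin{equation}\label{mu}
\begin{aligned}
B(x+1)(x+1-y-\lambda)\,\mu(x+1,y)&=A(x)(x-y+\lambda)\,\mu(x,y),\\
B(y+1)(y+1-x-\lambda)\,\mu(x,y+1)&=A(y)(y-x+\lambda)\,\mu(x,y).
\end{aligned}
\end{equation}
The factor $B(x)(x-y-\lambda)$ vanishes at the first point of every row $y=\mathrm{const}$. The factor $B(y)$ vanishes at the first point of every column $x=\mathrm{const}$, and $y-x+\lambda$ vanishes at the last point of every finite column. Write $\Sym g=g(x,y)+g(y,x)$. For every polynomial $f$ and large $\mathrm{Re}\,t$ we obtain
\begin{equation}\label{loop}
\left\langle\Sym\left(f(y)\,\frac{A(x)(x-y+\lambda)-B(x)(x-y-\lambda)}{x-y}\right)\right\rangle_j=0,
\end{equation}
since one of the two terms telescopes along rows and the other along columns.

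With $Q=A-B=(3-s)x^2+\ldots$ and $S=A+B=2x^3+\ldots$, the expression in the angular brackets is
\begin{equation*}
f(y)Q(x)+f(x)Q(y)+\lambda\,\frac{f(y)S(x)-f(x)S(y)}{x-y}.
\end{equation*}
For $f=1,y,y^2$ it is a symmetric polynomial of degree at most two in each variable. Its part of highest total degree is, respectively,
\begin{equation*}
(3-s+2\lambda)(x^2+y^2)+2\lambda xy,\qquad(3-s+2\lambda)\,xy(x+y),\qquad2(3-s+\lambda)\,x^2y^2 .
\end{equation*}
Recall that $s=t+\mathrm{const}$. These three relations express $\langle x^2+y^2\rangle_j$, $\langle xy(x+y)\rangle_j$ and $\langle x^2y^2\rangle_j$, one after another, through $\langle1\rangle_j$, $\langle x+y\rangle_j$, $\langle xy\rangle_j$. The coefficients are rational in $t$ and independent of $j$.

The shift $t\to t-1$ multiplies $w(x)w(y)$ by $(x+t-1)(y+t-1)$. For $j=3$ it also removes the row $y=1-t$ from the lattice, but this factor vanishes there. The products of the factor with $1$, $x+y$, $xy$ are symmetric and have degree at most two in each variable. This proves (i).

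\subsection{Expansions at infinity}

Let $j\in\{0,1,2\}$. Write the points of $\Lambda_j$ as $(x,y)=(x_*+l,\,y_*+k)$, where $x_*+y_*=\rho_j$. Up to a nonzero constant factor,
\begin{equation}\label{G}
G_j(t)=\sum_{\Lambda_j}\nu(x,y)\prod_{i=1}^3(x_*+p_i)_l\,(y_*+p_i)_k\;\frac{\Gamma(t)^2}{\Gamma(t+x)\Gamma(t+y)} .
\end{equation}
Here $\nu$ is proportional to $h(x-y)/\prod_{i=1,2}\Gamma(x+q_i)\Gamma(y+q_i)$ and is normalized by $\nu(x_*,y_*)=1$. Its values lie in the field $\mathbb{K}=\QQ(d,q_2)$.

Relative to the first term, the dependence on $t$ is $1/\bigl((t+x_*)_l(t+y_*)_k\bigr)$. Each linear factor here grows in modulus for large real $t$. Comparison with the absolutely convergent series at a fixed $t$ shows that the terms with $k+l\geqslant m$ have relative size $O(t^{-m})$. The asymptotic expansion can therefore be computed term by term, and the same holds for the other components of $Y_j$. The last factor in (\ref{G}) expands as $t^{-x-y}(1+O(1/t))$ with coefficients in $\QQ[x,y]$. So the expansion of $t^{\rho_j}G_j$ belongs to $\mathbb{K}[p_1,p_2,p_3][[1/t]]$.

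Suppose that the independence claimed in (ii) fails. Then the expansions of $t^{\rho_j}(\delta-\rho_0)^iG_j$, $i=0,1,2$, satisfy a nontrivial relation with coefficients in $\CC[t]$. This relation is a linear system over $\mathbb{K}(p_1,p_2,p_3)$ for finitely many unknown numbers, so we can choose the coefficients in $\mathbb{K}[t,p_1,p_2,p_3]$. The $p_i$ are algebraically independent over $\mathbb{K}$ and may be treated as variables.

Give each $p_i$ degree $1$ and give $t$ degree $3$. All monomials in the three expansions have degree at most zero, and the parts of degree zero are
\begin{equation}\label{top}
\sum_{e\in e_j+\NN}e^i\,c_e\,z^{e-e_j},\qquad z=\frac{p_1p_2p_3}{t},\qquad
c_e=\sum_{x+y-\rho_0=e}\nu(x,y).
\end{equation}
Here $e_0=0$, $e_1=\lambda+\beta$, $e_2=\lambda-\beta$, and $\beta=y_1-y_2$ is transcendental over $\QQ(d)$. The part of highest degree in our relation shows that the three series (\ref{top}) are linearly dependent over $\CC(z)$. Equivalently, for all large $e\in e_j+\NN$,
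\begin{equation}\label{P}
\sum_{i=0}^mP_i(e)\,c_{e-i}=0,\qquad\deg P_i\leqslant2,\qquad P_0\neq0 .
\end{equation}

Let us find $c_e$. Put $\xi=x-\rho_0/2$, $\eta=y-\rho_0/2$ and $\tilde c_e=\sum_{\xi+\eta=e}\xi\eta\,\nu$. The function $\nu/(x-y)$ satisfies (\ref{mu}) with $A$ replaced by $1$ and $B(x)$ replaced by $(x-y_1)(x-y_2)=\xi^2-\beta^2/4$. These relations connect the level $e-1$ with the level $e$, and the boundary terms vanish as before. Taking $f=1$ and $f=\eta$, we get
\begin{align*}
2c_{e-1}&=(e^2-\lambda e-\beta^2/2)\,c_e-2\tilde c_e,\\
(e-1-\lambda)\,c_{e-1}&=(e-\lambda)\,\tilde c_e-\tfrac14\beta^2(e+\lambda)\,c_e .
\end{align*}
Elimination of $\tilde c_e$ gives
\begin{equation*}
c_{e-1}=r(e)\,c_e,\qquad r(e)=\frac{e\,(e-\lambda-\beta)(e-\lambda+\beta)}{4\,(e-\lambda-\frac12)} .
\end{equation*}
In the cases listed in (ii) the denominator does not vanish on $e_j+\NN$. Since $c_{e_j}=1$, all $c_e$ are nonzero. Dividing (\ref{P}) by $c_e$, we obtain the identity of rational functions
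\begin{equation*}
P_0(e)=-\sum_{i=1}^mP_i(e)\,r(e)\,r(e-1)\cdots r(e-i+1).
\end{equation*}
The denominators on the right vanish only on $\frac{d-1}2+\NN$. This set does not contain $\lambda\pm\beta$. It does not contain $0$ either, because $d\neq1$ and $\mathrm{Re}\,d>0$. Hence $P_0$ vanishes at the three distinct zeros of $r$, which contradicts (\ref{P}). This proves (ii).

Together with (i), it follows that the expansions of the three components of $Y_1$ are linearly independent over $\CC(t)$.

\subsection{Residues}

Let $f_1=1$, $f_2=k+l+\lambda$, $f_3=k(l+\lambda)$, and define
\begin{equation*}
T_a(u;v)=\sum_{l\geqslant k\geqslant0}f_a\,h_{l-k}\,
\frac{\prod_{i=1}^3(u_i)_k\,(u_i+\lambda)_l}{k!\,(1+\lambda)_l\prod_{i=1}^2(v_i)_k\,(v_i+\lambda)_l},\qquad a=1,2,3 .
\end{equation*}
For $j=1,2,3$ the vector $Y_j$ is obtained from $(T_1,T_2,T_3)^T$, taken at the corresponding point $(u;v)$, by multiplying by $\Gamma(t)^2w(y_j)w(y_j+\lambda)$ and by a unitriangular matrix that is polynomial in $y_j$. For $j=1$ the point is $(p_1,p_2,p_3;t,q_2)$. The previous subsection therefore shows that the formal expansions of $T_1,T_2,T_3$ in powers of $1/v_1$ are linearly independent over $\QQ(d)[u,v]$. The coefficients of these expansions are polynomials in $u$.

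Suppose that the components of $Y$ satisfy a nontrivial relation with coefficients in $\CC[t]$. Consider it near the points $t_n=p_1+\lambda+1+n$ for large integers $n$. There $\sigma_1Y_1$ and $\sigma_2Y_2$ are holomorphic, and $\sigma_3$ is finite and nonzero because $\lambda\notin\ZZ$. For $j=3$ the parameters are
\begin{equation}\label{uv}
u_i=1+p_i-t,\qquad v_1=2-t,\qquad v_2=1+q_2-t ,
\end{equation}
so $u_1+\lambda=-n$ at $t=t_n$. The factor $w(y_3)w(y_3+\lambda)$ has a simple pole at this point, coming from $\Gamma(u_1+\lambda)$. The sums $T_a$ are holomorphic near $t_n$ and terminate at $t_n$. Taking the residue, we find polynomials $b_a(t)$, not all zero, such that
\begin{equation}\label{res}
\sum_{a=1}^3b_a\,T_a(u;v)=0\qquad\mbox{at }t=t_n\mbox{ for all large }n .
\end{equation}

The terminating sums lie in the field $\QQ(d,p_1,p_2,p_3,q_2)$. As before, we may therefore choose $b_a\in\QQ(d)[t,p_1,p_2,p_3,q_2]$. The change of variables (\ref{uv}) is invertible, so $b_a\in\QQ(d)[u,v]$. At $t=t_n$ the numbers $u_2,u_3,v_1,v_2$ are algebraically independent over $\QQ(d)$. Hence (\ref{res}) holds identically in these four variables whenever $u_1=-\lambda-n$ with $n$ large.

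Now expand $\sum_ab_aT_a$ in powers of $1/v_1$. Each coefficient is a polynomial in $u_1$ with infinitely many zeros, so it vanishes identically. This contradicts the independence of the expansions of $T_1,T_2,T_3$ and proves (iii). $\blacksquare$

\end{document}
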